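\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathrsfs,mathtools}
\usepackage[a4paper]{geometry}
\usepackage{times}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks[3]
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\V}{\mathbb V}
\newcommand{\K}{\mathbb K}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Shallow ice flow over a general bed]{An entropy approach to shallow ice flow over a general bed}
\author{Claude}
\date{Autonomous unpublished manuscript}

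\begin{abstract}
We consider the obstacle problem for the thickness of a shallow layer spreading over an uneven bed.
It includes the shallow ice approximation and the diffusive wave model of overland flow.
We prove well-posedness for every $p>1$, every bed in $W^{1,p}\cap L^\infty$, and every mobility of order $H^\alpha$ with $\alpha\geq1$.
Solutions obey an $L^1$ comparison estimate, depend continuously on the bed, and are limits of uniquely solvable implicit time steps.
For every $\alpha<1$, uniqueness fails.

The proof evaluates entropy multipliers at the obstacle.
This removes the reactions from the doubled inequality and bounds the dissipation in thin parts of the layer.
We also show that steady states need not be unique, even for polynomial data, but that they are unique and globally attracting for all but countably many uniform shifts of the source.
\end{abstract}

\maketitle

\section{Introduction}

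The shallow ice approximation describes a glacier through its thickness.
The flux is driven by the slope of the upper surface and degenerates where the thickness vanishes, so the extent of the ice is one of the unknowns.
Over a flat bed, a power of the thickness turns the flux into that of the $p$-Laplacian.
Over an uneven bed this reduction is lost, and uniqueness has remained an open problem.

Let $D\subset\mathbb R^d$ be a bounded open set, and let $T>0$ and $D_T:=D\times(0,T)$.
We consider
\begin{equation}\label{eq:main}
\begin{gathered}
\partial_tH=\dv\bigl(\kappa(x,H)H^\alpha|\nabla(H+b)|^{p-2}\nabla(H+b)\bigr)+f(x,t,H)+\nu,\\
H\geq0,\qquad\nu\geq0,\qquad H\nu=0\qquad\text{in }D_T,
\end{gathered}
\end{equation}
with $H=0$ on $\partial D$ and initial thickness $H_0$.
Here $b=b(x)$ is the bed, $H+b$ is the surface, and $f$ is the mass balance, which may depend on the elevation.
The reaction $\nu$ cancels melting where no ice is left.

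Glen's flow law with exponent $n$ corresponds to
\[
p=n+1,\qquad\alpha=n+2,
\]
and $n=3$ is the usual choice \cite{GB}.
Adding Weertman sliding with the same exponent gives $\alpha=n+1$ and $\kappa=\kappa_1(x)+\kappa_2(x)H$.
The diffusive wave model has $p=3/2$, with $\alpha=5/3$ for Manning's law and $\alpha=3/2$ for Ch\'ezy's law \cite{ASD}.
Viscous gravity currents have $(p,\alpha)=(2,3)$, and unconfined aquifers have $(p,\alpha)=(2,1)$.

Calvo, D\'iaz, Durany, Schiavi and V\'azquez \cite{CDDSV} analyzed the ice sheet problem over a flat bed.
Jouvet and Bueler \cite{JB} proved the existence of steady states over an uneven bed, and obtained uniqueness in cases that reduce to convex minimization.
Bueler \cite{Bu} studied the variational inequalities given by implicit time steps, under monotonicity hypotheses that are not available for ice on an uneven bed.
Piersanti and Temam \cite{PT} constructed time-dependent solutions by penalization.
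For the diffusive wave model, Alonso, Santillana and Dawson \cite{ASD} treated flat topography, and B\"ogelein, Dietrich and Vestberg \cite{BDV} proved existence with topography.
To our knowledge, for these two models over a general bed, neither uniqueness for the evolution nor uniqueness for one implicit time step was known.

This paper settles both questions, finds the exact range of $\alpha$ in which uniqueness holds for Sobolev beds, and draws the consequences for steady states.

\subsection{Reactions and entropy multipliers}

Put $m:=1+\alpha/(p-1)$ and $u:=H^m/m$.
If \eqref{eq:main} is multiplied by $\Theta(x,u)\phi$, then the contact condition suggests that the reaction contributes
\begin{equation}\label{eq:encoding}
\int_{D_T}\Theta(x,0)\phi\,\dd\nu.
\end{equation}
The idea of expressing contact by evaluating the multiplier at the obstacle is due to Du and Liu \cite{DL}.
Liu \cite{Liu} used it to compare two solutions of a doubly nonlinear obstacle problem without any order between their reactions.
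That comparison theorem doubles the space variable and requires a flux that depends on the gradient alone.
It does not apply to \eqref{eq:main}, where the bed makes the flux depend on both $x$ and $u$.

We keep the encoding \eqref{eq:encoding} and derive it from a very weak variational inequality.
The tool is the time regularization of Landes \cite{La}, which serves in \cite{Liu} to identify the flux.
Multipliers that vanish at the obstacle do not see the reaction, and they lead to
\begin{equation}\label{eq:intro-thin}
\int_{\{u\leq r\}}\bigl|\nabla u+H^{m-1}\nabla b\bigr|^p\leq Cr\qquad\text{for every }r>0.
\end{equation}
This is a version of the truncation estimate of $L^1$ theory \cite{BG}.

\subsection{Comparison and uniqueness}

\begin{thm}[Comparison and uniqueness]\label{thm:intro-comparison}
Let $p>1$, $\alpha\geq1$ and $b\in W^{1,p}(D)\cap L^\infty(D)$, and let Assumptions \ref{as:mobility} and \ref{as:data} hold.
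Let $H_1,H_2$ be variational solutions with sources $f_1\leq f_2$ and initial values $H_{0,1},H_{0,2}$.
If $L$ is a Lipschitz constant of $f_2$ with respect to the thickness, then
\[
\int_D(H_1(t)-H_2(t))^+\leq\mathrm e^{Lt}\int_D(H_{0,1}-H_{0,2})^+\qquad\text{for a.e. }t.
\]
In particular, the thickness and the reaction are unique.

For every $p>1$ and $0<\alpha<1$, there are a bed in the same class and bounded data for which two variational solutions exist.
\end{thm}

See Theorems \ref{thm:comparison} and \ref{thm:sharp} for the full statements.
In the variable $u$ the obstacle is zero, so we need to double only the time variable, as Otto \cite{Ot} and Carrillo and Wittbold \cite{CW} do for equations without obstacles.
Otto's theorem asks for a flux that is H\"older continuous in $u$ with exponent $1-1/p$.
For Glen's law with $n=3$ this exponent is $3/4$, whereas the flux only has exponent $5/8$.

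We write the effect of the bed as a shift of the gradient and absorb it by strict monotonicity, in the spirit of the elliptic results of Chipot and Michaille \cite{CM}.
The remaining error is superlinear in the \emph{relative} difference of the two thicknesses.
By \eqref{eq:intro-thin}, it can be summed over all scales of the thickness; see Lemma \ref{lem:flux}.

\subsection{Existence and steady states}

\begin{thm}[Existence and stability]\label{thm:intro-existence}
For $\alpha\geq1$ and data as in Theorem \ref{thm:intro-comparison}, a variational solution exists and belongs to $C([0,T];L^1(D))$.
Every implicit time step has exactly one solution, whatever the step size, and the time-discrete solutions converge.
The solution depends continuously on the bed.
\end{thm}

\begin{thm}[Steady states]\label{thm:intro-steady}
Let $\alpha\geq1$, let the bed and the mobility be as above, and let $a\in L^\infty(D)$.
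For all but countably many $c\in\mathbb R$, the source $a+c$ has exactly one steady state, and every solution converges to it in $L^1(D)$.
Exceptional values occur: there are polynomials $a$ and $b$ that admit a continuum of steady states with nonzero flux.
\end{thm}

Thus the uniqueness question left open by \cite{JB} has a negative answer in general and a positive answer generically, when the mass balance does not depend on the elevation.
Our results concern bounded thicknesses over a fixed bed.
They do not cover discontinuous beds or a prescribed sliding velocity.

Section \ref{sec:formulation} defines variational solutions and states the comparison theorem.
Section \ref{sec:comparison} proves it and gives the counterexample for $\alpha<1$.
Sections \ref{sec:existence} and \ref{sec:steady} treat existence and steady states.
An elementary vector inequality is proved in the appendix.

\section{Variational formulation and main result}\label{sec:formulation}

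Fix $p>1$ and put $p':=p/(p-1)$.
We assume $\alpha\geq1$, except in Subsection \ref{subsec:sharp}.
Write
\[
\V:=W_0^{1,p}(D),\qquad\K:=\{v\in\V:v\geq0\},\qquad r^\pm:=\max\{\pm r,0\}.
\]
Lebesgue measure is omitted from integrals, and $\|\cdot\|_q$ is the $L^q$ norm.

\begin{assumption}[Bed]\label{as:bed}
The bed $b$ belongs to $W^{1,p}(D)\cap L^\infty(D)$.
\end{assumption}

\begin{assumption}[Mobility]\label{as:mobility}
The function $\kappa:D\times[0,\infty)\to[\kappa_0,\infty)$ is measurable, with $\kappa_0>0$.
On every bounded interval, $h\mapsto\kappa(x,h)$ is bounded and Lipschitz, uniformly in $x$.
\end{assumption}

\begin{assumption}[Source and initial thickness]\label{as:data}
The function $f:D_T\times[0,\infty)\to\mathbb R$ is measurable, $f(\cdot,\cdot,0)\in L^\infty(D_T)$, and
\[
|f(x,t,h)-f(x,t,h')|\leq L_f|h-h'|.
\]
The initial thickness satisfies $0\leq H_0\in L^\infty(D)$.
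\end{assumption}

For $r\geq0$ and $\zeta\in\mathbb R^d$, set
\[
\beta(r):=(mr)^{1/m},\qquad A(\zeta):=|\zeta|^{p-2}\zeta,\qquad
\ba(x,r,\zeta):=\kappa(x,\beta(r))A\bigl(\zeta+\beta(r)^{m-1}\nabla b(x)\bigr).
\]
We always write $u:=H^m/m$ and $u_0:=H_0^m/m$, and we suppress the argument $x$ of $\ba$.
Since $(m-1)(p-1)=\alpha$, equation \eqref{eq:main} reads
\[
\partial_t\beta(u)=\dv\ba(u,\nabla u)+f(x,t,\beta(u))+\nu.
\]
The field $\ba$ is strictly monotone in $\zeta$, and $\ba(u,\nabla u)=0$ a.e.\ on $\{u=0\}$.

The hypothesis $\alpha\geq1$ enters only through the bound
\begin{equation}\label{eq:alpha}
\beta(r)^{(m-1)p}=mr\,\beta(r)^{\alpha-1}\leq C_Mr\qquad(0\leq r\leq M).
\end{equation}
Together with Young's inequality, it gives, for $0\leq r\leq M$,
\begin{align}
|\ba(r,\zeta)|&\leq C_M(|\zeta|+|\nabla b|)^{p-1},\label{eq:growth}\\
\ba(r,\zeta)\cdot\zeta&\geq\frac{\kappa_0}{p}\bigl|\zeta+\beta(r)^{m-1}\nabla b\bigr|^p-C_Mr|\nabla b|^p.\label{eq:coercive}
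\end{align}

Put $B(r):=\int_0^r\rho\,\dd\beta(\rho)$ and $J(r):=\int_0^r\beta(\rho)\,\dd\rho$.
The relative energy is
\begin{equation}\label{eq:relative}
\mathcal B(r\mid s):=\int_s^r(\rho-s)\,\dd\beta(\rho)=B(r)-s\beta(r)+J(s).
\end{equation}
It is positive for $r\neq s$.
Let $\mathcal C$ be the set of nonnegative $v\in L^p(0,T;\V)$ with $v,\partial_tv\in L^\infty(D_T)$.
For $v\in\mathcal C$, define
\begin{align}
\mathscr T(v)&:=\int_{D_T}[\beta(u)-\beta(v)]\partial_tv-\int_D\mathcal B(u_0\mid v(0))\notag\\
&\phantom{:}=\int_{D_T}H\partial_tv+\int_D\bigl[H_0v(0)-B(u_0)-J(v(T))\bigr].\label{eq:T}
\end{align}

\begin{defn}[Variational solution]\label{def:solution}
A nonnegative $H\in L^\infty(D_T)$ is a variational solution with data $(f,H_0)$ if $u\in L^p(0,T;\V)$ and
\begin{equation}\label{eq:VI}
\mathscr T(v)+\int_{D_T}\ba(u,\nabla v)\cdot\nabla(u-v)\leq\int_{D_T}f(x,t,H)(u-v)\qquad\text{for every }v\in\mathcal C.
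\end{equation}
\end{defn}

\begin{rem}[Relation to the usual inequality]\label{rem:usual}
The definition assumes nothing about $\partial_tH$ or $\nu$.
Suppose that $H$ is bounded and Lipschitz in time, $H(0)=H_0$, $u\in L^p(0,T;\V)$, and, for a.e.\ $t$,
\begin{equation}\label{eq:usual}
\langle\partial_tH,v-u\rangle+\int_D\ba(u,\nabla u)\cdot\nabla(v-u)\geq\int_Df(x,t,H)(v-u)\qquad\text{for all }v\in\K.
\end{equation}
Then \eqref{eq:VI} follows from the monotonicity of $\ba$ and the identity
\[
(u-v)\partial_tH=\partial_t\mathcal B(u\mid v)+[\beta(u)-\beta(v)]\partial_tv.
\]
When $\partial_tH\in L^{p'}(0,T;\V^*)$, the integrated identity is the chain rule of Alt and Luckhaus \cite{AL}; see also \cite[Section 4.2]{Liu}.
Conversely, Proposition \ref{prop:identity} shows that every variational solution has $\partial_tH\in L^{p'}(0,T;\V^*)$ and satisfies \eqref{eq:usual}.
\end{rem}

\begin{thm}[Comparison and uniqueness]\label{thm:comparison}
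Let $\alpha\geq1$, and let Assumptions \ref{as:bed} and \ref{as:mobility} hold.
For $i=1,2$, let $H_i\leq M$ be a variational solution with data $(f_i,H_{0,i})$ satisfying Assumption \ref{as:data}.
Suppose that $L\in\mathbb R$ and $0\leq\omega\in L^1(D_T)$ satisfy
\begin{equation}\label{eq:source-order}
f_1(x,t,h)-f_2(x,t,h')\leq\omega(x,t)+L(h-h')\qquad\text{for }0\leq h'<h\leq M.
\end{equation}
Then, for almost every $t\in(0,T)$,
\begin{equation}\label{eq:comparison}
\int_D(H_1(t)-H_2(t))^+\leq\mathrm e^{Lt}\int_D(H_{0,1}-H_{0,2})^++\int_0^t\mathrm e^{L(t-s)}\|\omega(s)\|_1\,\dd s.
\end{equation}
Two solutions with the same data have the same thickness and the same reaction.
\end{thm}

\section{Comparison over a Sobolev bed}\label{sec:comparison}

For $\delta>0$, fix a nondecreasing $q_\delta\in C^1(\mathbb R)$ with
\[
q_\delta=0\ \text{on }(-\infty,0],\qquad q_\delta=1\ \text{on }[\delta,\infty),\qquad q_\delta'\leq2/\delta.
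\]
In the first two subsections, $H$ is a variational solution and $g:=f(\cdot,\cdot,H)\in L^\infty(D_T)$.

\subsection{The entropy identity}

A \emph{multiplier} is a function
\[
\Theta(x,r)=\eta(r-k(x))+\ell(x),\qquad\eta\in C^1(\mathbb R),\quad\eta(0)=0,\quad k,\ell\in\V\cap L^\infty(D).
\]
Test functions $\phi$ are smooth on $\mathbb R^d\times[0,T]$ and vanish near $t=T$.
Then $\Theta(x,u)\phi\in L^p(0,T;\V)$, and we set
\[
\mathscr R(\Theta,\phi):=-\int_{D_T}\partial_t\phi\int_{u_0}^u\Theta(x,r)\,\dd\beta(r)
+\int_{D_T}\ba(u,\nabla u)\cdot\nabla\bigl(\Theta(x,u)\phi\bigr)-\int_{D_T}g\,\Theta(x,u)\phi.
\]
This expression is linear in $\Theta$ and in $\phi$.

\begin{lem}[One-sided entropy inequality]\label{lem:one-sided}
If $\Theta(x,0)\phi(x,t)\leq0$ a.e.\ in $D_T$, then $\mathscr R(\Theta,\phi)\leq0$.
\end{lem}

\begin{proof}
Let $M$ bound $u$ and $u_0$, and take $z\in\K$ with $z\leq M$.
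For $\lambda>0$, put
\[
u_\lambda(t):=\mathrm e^{-t/\lambda}z+\frac1\lambda\int_0^t\mathrm e^{-(t-s)/\lambda}u(s)\,\dd s.
\]
Then $0\leq u_\lambda\leq M$, $\partial_tu_\lambda=(u-u_\lambda)/\lambda$, and $u_\lambda\to u$ in $L^p(0,T;\V)$ as $\lambda\downarrow0$.
In particular,
\[
d_\lambda:=[\beta(u)-\beta(u_\lambda)]\partial_tu_\lambda\geq0.
\]
Set $\psi_\lambda:=\Theta(x,u_\lambda)\phi$ and $\psi:=\Theta(x,u)\phi$.
Let $\varepsilon>0$ be so small that $\varepsilon|\phi\,\partial_r\Theta|\leq1$ for $0\leq r\leq M$.
The sign of the multiplier at the obstacle gives $\varepsilon\psi_\lambda\leq u_\lambda$.
Hence $v:=u_\lambda-\varepsilon\psi_\lambda$ belongs to $\mathcal C$.

Since $v(T)=u_\lambda(T)$, the two forms of \eqref{eq:T} give
\[
\mathscr T(v)=\int_{D_T}d_\lambda-\int_D\mathcal B(u_0\mid z)-\varepsilon\Bigl[\int_{D_T}H\partial_t\psi_\lambda+\int_DH_0\psi_\lambda(0)\Bigr].
\]
Let $E(x,r):=\int_0^r\Theta(x,\rho)\,\dd\beta(\rho)$.
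We have $\partial_r(\beta\Theta-E)=\beta\,\partial_r\Theta$, and therefore
\[
\beta(u_\lambda)\partial_t\psi_\lambda=\partial_t\bigl[(\beta\Theta-E)(x,u_\lambda)\phi\bigr]+E(x,u_\lambda)\partial_t\phi.
\]
Writing $H=[\beta(u)-\beta(u_\lambda)]+\beta(u_\lambda)$, we find that the bracket multiplying $\varepsilon$ equals $\int_{D_T}\phi\,\partial_r\Theta(x,u_\lambda)d_\lambda+X_{\lambda,z}$, where
\begin{align*}
X_{\lambda,z}&:=\int_{D_T}\bigl\{[\beta(u)-\beta(u_\lambda)]\Theta(x,u_\lambda)+E(x,u_\lambda)\bigr\}\partial_t\phi\\
&\quad+\int_D\bigl\{[\beta(u_0)-\beta(z)]\Theta(x,z)+E(x,z)\bigr\}\phi(x,0).
\end{align*}
The total coefficient of $d_\lambda$ in $\mathscr T(v)$ is $1-\varepsilon\phi\,\partial_r\Theta\geq0$.
Thus
\[
\mathscr T(v)\geq-\int_D\mathcal B(u_0\mid z)-\varepsilon X_{\lambda,z}.
\]

Insert this bound in \eqref{eq:VI}.
First let $\lambda\downarrow0$, so that $v\to u-\varepsilon\psi$ in $L^p(0,T;\V)$.
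Then let $z\to u_0$ almost everywhere.
After division by $\varepsilon$, we obtain
\[
-\int_{D_T}\partial_t\phi\,[E(x,u)-E(x,u_0)]+\int_{D_T}\ba(u,\nabla u-\varepsilon\nabla\psi)\cdot\nabla\psi\leq\int_{D_T}g\psi.
\]
By \eqref{eq:growth}, we may let $\varepsilon\downarrow0$.
\end{proof}

\begin{prop}[The reaction and the entropy identity]\label{prop:identity}
There is a unique function $\nu$ with $0\leq\nu\leq g^-\one_{\{H=0\}}$ such that
\begin{equation}\label{eq:identity}
\mathscr R(\Theta,\phi)=\int_{D_T}\Theta(x,0)\phi\,\nu
\end{equation}
for every multiplier $\Theta$ and every test function $\phi$.
In particular, $\partial_tH=\dv\ba(u,\nabla u)+g+\nu$ in $L^{p'}(0,T;\V^*)$.
\end{prop}

\begin{proof}
Applying Lemma \ref{lem:one-sided} to $\pm\Theta$ gives
\begin{equation}\label{eq:vanishing}
\mathscr R(\Theta,\phi)=0\qquad\text{whenever }\Theta(\cdot,0)=0.
\end{equation}

Let $0\leq\phi\in C_c^\infty(D\times[0,T))$.
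On the support of $\phi$, the constant $1$ agrees with a multiplier $\ell\in C_c^\infty(D)$.
Lemma \ref{lem:one-sided} with $\Theta=-\ell$ gives $\mathscr R(1,\phi)\geq0$.
By \eqref{eq:vanishing} with $\Theta=q_\delta(r)$, we also have
\begin{align*}
\mathscr R(1,\phi)&=-\int_{D_T}\partial_t\phi\int_{u_0}^u(1-q_\delta)\,\dd\beta+\int_{D_T}(1-q_\delta(u))\ba(u,\nabla u)\cdot\nabla\phi\\
&\quad-\int_{D_T}\phi\,q_\delta'(u)\ba(u,\nabla u)\cdot\nabla u-\int_{D_T}g(1-q_\delta(u))\phi.
\end{align*}
Let $\delta\downarrow0$.
The first term is $O(\beta(\delta))$.
The second tends to zero because the flux vanishes on $\{u=0\}$.
By \eqref{eq:coercive}, the third is at most $C\int_{\{0<u<\delta\}}|\nabla b|^p$, which tends to zero.
Consequently,
\[
0\leq\mathscr R(1,\phi)\leq\int_{\{H=0\}}g^-\phi.
\]
Hence $\mathscr R(1,\cdot)$ is represented by a unique function $\nu$ with the stated bounds.

This proves \eqref{eq:identity} for $\Theta=\ell\in C_c^\infty(D)$, and by density for $\Theta=\ell\in\V\cap L^\infty(D)$.
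A general multiplier is the sum of $\Theta(\cdot,0)\in\V\cap L^\infty(D)$ and a multiplier covered by \eqref{eq:vanishing}.
\end{proof}

\subsection{Thin layers and the initial trace}

\begin{lem}[Dissipation in thin layers]\label{lem:thin}
Estimate \eqref{eq:intro-thin} holds, with a constant independent of $r$.
\end{lem}

\begin{proof}
Choose $\eta\in C^1(\mathbb R)$ with $\eta(0)=0$ and $\one_{[0,r]}\leq\eta'\leq\one_{[0,2r]}$ on $[0,\infty)$.
Let $\phi=\varphi(t)$ be nonincreasing with $\varphi(0)=1$.
Since $0\leq\eta\leq2r$ on $[0,\infty)$, identity \eqref{eq:vanishing} gives
\[
\int_{D_T}\varphi\,\eta'(u)\ba(u,\nabla u)\cdot\nabla u\leq2r\bigl(\|H_0\|_1+\|g\|_1\bigr).
\]
Apply \eqref{eq:coercive}, use $u\eta'(u)\leq2r$, and let $\varphi\uparrow1$ on $[0,T)$.
\end{proof}

\begin{lem}[Initial trace]\label{lem:trace}
We have $\tau^{-1}\int_0^\tau\|H(t)-H_0\|_1\,\dd t\to0$ as $\tau\downarrow0$.
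\end{lem}

\begin{proof}
Let $M$ bound $u$ and $u_0$, and take $k\in\K$ with $k\leq M$.
Use Lemma \ref{lem:one-sided} with $\Theta=r-k$ and with smooth approximations of $\phi=(1-t/\tau)^+$.
The flux and source terms are integrable on $D_T$, so
\[
\limsup_{\tau\downarrow0}\frac1\tau\int_0^\tau\!\int_D\mathcal B(u\mid k)\leq\int_D\mathcal B(u_0\mid k).
\]
By compactness, for each $\varepsilon>0$ there is $C_\varepsilon$ with $|\beta(r)-\beta(s)|\leq\varepsilon+C_\varepsilon\mathcal B(r\mid s)$ on $[0,M]^2$.
The upper limit of the averages in the statement is therefore at most
\[
\varepsilon|D|+C_\varepsilon\int_D\mathcal B(u_0\mid k)+\|\beta(k)-H_0\|_1.
\]
Let $k\to u_0$ almost everywhere, and then let $\varepsilon\downarrow0$.
\end{proof}

\subsection{The flux error caused by the bed}

Set $\gamma:=\min\{p,2\}>1$.
Lemma \ref{lem:vector} states that, for $X,Y,Z\in\mathbb R^d$,
\begin{equation}\label{eq:vector}
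\bigl(A(X)-A(Y)\bigr)\cdot(X-Y-Z)\geq-C(|X|+|Z|)^{p-\gamma}|Z|^\gamma.
\end{equation}
The next lemma will be used for both the evolution and the stationary problem.

\begin{lem}[Vanishing of the flux error]\label{lem:flux}
Let $\Sigma$ be the product of $D$ with a finite measure space.
For $i=1,2$, let $u_i:\Sigma\to[0,M]$ be measurable, let $\zeta_i\in L^p(\Sigma)^d$, and put $P_i:=\zeta_i+\beta(u_i)^{m-1}\nabla b$.
Assume that
\begin{equation}\label{eq:thin-hyp}
\int_{\{u_i\leq r\}}|P_i|^p\leq Cr\qquad\text{for every }r>0.
\end{equation}
Then
\[
\lim_{\delta\downarrow0}\frac1\delta\int_{\{0<u_1-u_2<\delta\}}\Bigl[\bigl(\ba(u_1,\zeta_1)-\ba(u_2,\zeta_2)\bigr)\cdot(\zeta_1-\zeta_2)\Bigr]^-=0.
\]
\end{lem}

\begin{proof}
All integrals below are restricted to $\{u_1>u_2\}$.

\medskip\noindent\textbf{Step 1. A pointwise bound.}
Write
\[
h_i:=\beta(u_i),\qquad\vartheta:=\Bigl(\frac{\kappa(x,h_2)}{\kappa(x,h_1)}\Bigr)^{1/(p-1)},\qquad Z:=(h_1^{m-1}-h_2^{m-1})\nabla b+(1-\vartheta)P_2.
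\]
Then
\[
\ba(u_1,\zeta_1)-\ba(u_2,\zeta_2)=\kappa(x,h_1)\bigl[A(P_1)-A(\vartheta P_2)\bigr],\qquad\zeta_1-\zeta_2=P_1-\vartheta P_2-Z.
\]
Let $e:=1-u_2/u_1\in(0,1]$.
Since $1/m$ and $(m-1)/m$ lie in $(0,1)$, we have
\[
h_1-h_2\leq eh_1,\qquad h_1^{m-1}-h_2^{m-1}\leq eh_1^{m-1}.
\]
Assumption \ref{as:mobility} gives $|1-\vartheta|\leq Ceh_1$.
Hence
\[
|Z|\leq CeN,\qquad N:=h_1^{m-1}|\nabla b|+h_1|P_2|.
\]
By \eqref{eq:vector}, the integrand in the statement is at most $Ce^\gamma R$, where $R:=(|P_1|+N)^{p-\gamma}N^\gamma$.

\medskip\noindent\textbf{Step 2. The contribution of one scale.}
On $\{u_2<u_1\leq r\}$ we have $u_1>0$ and $u_2\leq r$.
For $r\leq M$, \eqref{eq:alpha} and \eqref{eq:thin-hyp} therefore give
\[
\int_{\{u_1\leq r\}}N^p\leq Cr\Bigl(\int_{\{0<u_1\leq r\}}|\nabla b|^p+\beta(r)^p\Bigr).
\]
The factor in parentheses is bounded and tends to zero with $r$.
Put $G(r):=\int_{\{u_1\leq r\}}R$, which is constant for $r\geq M$.
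H\"older's inequality and \eqref{eq:thin-hyp} yield
\begin{equation}\label{eq:G}
\sup_{r>0}\frac{G(r)}r<\infty,\qquad\lim_{r\downarrow0}\frac{G(r)}r=0.
\end{equation}

\medskip\noindent\textbf{Step 3. Summation over the scales.}
On $\{0<u_1-u_2<\delta\}$,
\[
e^\gamma\leq\min\{1,\delta/u_1\}^\gamma=\gamma\int_1^\infty\one_{\{u_1\leq\delta\rho\}}\rho^{-\gamma-1}\,\dd\rho.
\]
Thus the quantity in the statement is bounded by
\[
C\int_1^\infty\frac{G(\delta\rho)}{\delta\rho}\,\rho^{-\gamma}\,\dd\rho.
\]
Since $\gamma>1$, this tends to zero by \eqref{eq:G} and dominated convergence.
\end{proof}

\begin{rem}[When the thin-layer estimate is needed]
Suppose that $\kappa$ does not depend on $H$ and that $\alpha\geq\max\{1,p-1\}$, as for Glen's law without sliding.
Then $|Z|^\gamma\leq C(u_1-u_2)|\nabla b|^\gamma$, and the lemma follows directly from \eqref{eq:vector}.
Hypothesis \eqref{eq:thin-hyp} is what allows a sliding term and the whole range $\alpha\geq1$.
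\end{rem}

\subsection{Doubling in time and the proof of comparison}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Let $g_i:=f_i(\cdot,\cdot,H_i)$, and let $\nu_i$ be the reaction of $H_i$.
Take $0\leq\varphi\in C_c^\infty(0,T)$ and a standard mollifier $\varrho_\theta$ on $\mathbb R$.
For small $\theta$, the function
\[
\Phi(t,s):=\varphi(t)\varrho_\theta(t-s)
\]
has compact support in $(0,T)^2$.
Write $U:=u_1(x,t)$ and $V:=u_2(x,s)$.
Integrals without a domain are over $D\times(0,T)^2$.

For a.e.\ $s$, apply \eqref{eq:identity} to $H_1$ with the multiplier $q_\delta(r-V)$.
For a.e.\ $t$, apply it to $H_2$ with the multiplier $-q_\delta(U-r)$.
Because $\Phi$ has compact support, the lower limits in the time terms may be replaced by $V$ and $U$, respectively.
Integrating in the remaining time variable and adding, we obtain
\begin{align*}
&-\int\partial_t\Phi\int_V^Uq_\delta(r-V)\,\dd\beta(r)-\int\partial_s\Phi\int_V^Uq_\delta(U-r)\,\dd\beta(r)\\
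&\qquad+\int\Phi\,q_\delta'(U-V)\bigl[\ba(U,\nabla U)-\ba(V,\nabla V)\bigr]\cdot\nabla(U-V)\\
&=\int\Phi\,q_\delta(U-V)[g_1(x,t)-g_2(x,s)]+\int\Phi\bigl[q_\delta(-V)\nu_1(x,t)-q_\delta(U)\nu_2(x,s)\bigr].
\end{align*}
The last integral is nonpositive, since $q_\delta(-V)=0$.

Let $\delta\downarrow0$ with $\theta$ fixed.
By Lemmas \ref{lem:thin} and \ref{lem:flux}, the lower limit of the flux term is nonnegative.
Both inner integrals in the time terms converge boundedly to
\[
W:=\bigl(H_1(x,t)-H_2(x,s)\bigr)^+.
\]
On $\{U>V\}$, condition \eqref{eq:source-order} gives
\[
g_1(x,t)-g_2(x,s)\leq\omega(x,t)+LW+S,
\]
where $S:=L_{f_2}|H_2(x,t)-H_2(x,s)|+|g_2(x,t)-g_2(x,s)|$.
Hence
\[
-\int\varphi'(t)\varrho_\theta(t-s)W\leq\int\Phi\,(\omega+LW+S).
\]
As $\theta\downarrow0$, the term with $S$ vanishes by the continuity of translations in $L^1$.
For $Y(t):=\int_D(H_1(t)-H_2(t))^+$, we conclude that
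\[
Y'\leq LY+\|\omega(t)\|_1\qquad\text{in }\mathcal D'(0,T).
\]
Thus $\mathrm e^{-Lt}Y(t)-\int_0^t\mathrm e^{-Ls}\|\omega(s)\|_1\,\dd s$ agrees a.e.\ with a nonincreasing function.
By Lemma \ref{lem:trace}, its limit at $t=0$ is $\int_D(H_{0,1}-H_{0,2})^+$.
This proves \eqref{eq:comparison}.

For equal data, take $\omega=0$ and $L=L_f$, and exchange the two solutions.
Then $H_1=H_2$, and $\nu_1=\nu_2$ by Proposition \ref{prop:identity}.
\end{proof}

\subsection{Failure of uniqueness for \texorpdfstring{$\alpha<1$}{alpha<1}}\label{subsec:sharp}

Definition \ref{def:solution} and the implication from \eqref{eq:usual} to \eqref{eq:VI} make sense for every $\alpha>0$.
When $\alpha<1$, a steep bed can carry mass through the boundary although the thickness vanishes there.

\begin{thm}[Sharpness]\label{thm:sharp}
Let $p>1$, $0<\alpha<1$, $D=(0,1)$, $T=1$ and $\kappa=1$.
There are $b\in W^{1,p}(D)\cap L^\infty(D)$ and a source $f=f(x,t)$ with $-1\leq f\leq0$ for which the problem with $H_0=0$ has two variational solutions.
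\end{thm}

\begin{proof}
The condition $\alpha<1$ means $m<p'$.
Choose $\sigma\in(1/p',1/m)$ and put $b(x):=-(1+1/\sigma)x^\sigma$.
Then $|b'|=(1+\sigma)x^{\sigma-1}\in L^p(D)$.

\medskip\noindent\textbf{Step 1. Profiles with inflow.}
For $0<R\leq1/2$, consider on $(0,R]$ the terminal value problem
\[
u'=F_R(x,u):=\beta(u^+)^{m-1}|b'(x)|-(R-x)^{1/(p-1)},\qquad u(R)=0.
\]
The function $F_R$ is continuous and nondecreasing in $u$.
Hence, if $w'\leq F_R(x,w)$ and $w(R)\geq0$, then $u\leq w$ on $(0,R]$.
Indeed, $u-w$ is nondecreasing wherever it is positive.
The reversed inequalities give lower barriers.

Zero is a lower barrier, and $(R-x)^{p'}/p'$ is an upper barrier.
So is $w=x^{m\sigma}/m$, because
\[
F_R(x,w)-w'=x^{m\sigma-1}-(R-x)^{1/(p-1)}\geq0.
\]
Peano's theorem now gives a unique solution $u_R$ on $(0,R]$.
It is positive on $(0,R)$, since $F_R(x,0)<0$ there.
As $m<p'$, the function $h_R:=\beta(u_R)$ satisfies
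\begin{equation}\label{eq:profile}
0<h_R(x)\leq\min\{x^\sigma,R-x\},\qquad h_R'=|b'|-\Bigl(\frac{R-x}{h_R^\alpha}\Bigr)^{1/(p-1)}\quad\text{on }(0,R).
\end{equation}
Extend $u_R$ and $h_R$ by zero for $x\geq R$, and let both vanish for $R=0$.
Since $|u_R'|\leq|b'|+1$, the functions $u_R$ are bounded in $\V$.
Their flux is $\ba(u_R,u_R')=-(R-x)^+$.

\medskip\noindent\textbf{Step 2. Dependence on $R$.}
Let $R'=R+\Delta\leq1/2$ with $\Delta>0$, and put $K:=2^{1/\alpha}>2$.
We claim that
\[
0\leq w:=h_{R'}-h_R\leq K\Delta.
\]
The first inequality holds because $u_{R'}$ is an upper barrier for $u_R$.
Suppose that $w(x)>K\Delta$.
Since $w\leq(R'-x)^+$, we have $R-x>\Delta$, so $y:=\Delta/(R-x)\in(0,1)$.
By \eqref{eq:profile} and convexity,
\[
\frac{h_{R'}}{h_R}\geq1+Ky\geq(1+y)^{1/\alpha}=\Bigl(\frac{R'-x}{R-x}\Bigr)^{1/\alpha}.
\]
The equation in \eqref{eq:profile} then gives $w'(x)\geq0$.
Thus $w$ stays above $K\Delta$ to the right of $x$, which is impossible because $w(R)\leq\Delta$.

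\medskip\noindent\textbf{Step 3. Two solutions.}
Set $H(x,t):=h_{t/K}(x)$.
Then $H(\cdot,0)=0$ and $0\leq\partial_tH\leq\one_{\{x<t/K\}}$.
Define
\[
f:=\partial_tH-\partial_x\ba(u,\partial_xu)=\partial_tH-\one_{\{x<t/K\}}\in[-1,0].
\]
The nonzero function $H$ satisfies \eqref{eq:usual} with equality.
The zero function also satisfies \eqref{eq:usual}, because $f\leq0$.
Both are variational solutions by Remark \ref{rem:usual}.
\end{proof}

\section{Existence by implicit time steps}\label{sec:existence}

From now on, $\alpha\geq1$ and Assumptions \ref{as:bed} and \ref{as:mobility} hold.

\subsection{The stationary operator and the existence theorem}

Define a multivalued operator $\mathscr A$ in $L^1(D)$ as follows.
We write $g\in\mathscr AH$ if $H,g\in L^\infty(D)$, $H\geq0$, $u=H^m/m\in\K$, and
\begin{equation}\label{eq:stationary}
\int_D\ba(u,\nabla u)\cdot\nabla(v-u)\geq\int_Dg(v-u)\qquad\text{for every }v\in\K.
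\end{equation}
For a positive integer $n$, put $\tau:=T/n$ and $I_j:=((j-1)\tau,j\tau]$.

\begin{thm}[Existence and stability]\label{thm:existence}
Let Assumption \ref{as:data} hold.
\begin{itemize}
\item[(i)] There is a variational solution $H\in C([0,T];L^1(D))$.
\item[(ii)] For every $n$, the scheme
\[
\widetilde H^0=H_0,\qquad\widetilde H^j+\tau\mathscr A\widetilde H^j\ni\widetilde H^{j-1}+\int_{I_j}f(\cdot,t,\widetilde H^{j-1})\,\dd t
\]
has exactly one solution, and $\max_j\|\widetilde H^j-H(j\tau)\|_1\to0$ as $n\to\infty$.
\item[(iii)] If $b_n\to b$ in $W^{1,p}(D)$ and $\sup_n\|b_n\|_\infty<\infty$, then the solutions over the beds $b_n$ converge to $H$ in $C([0,T];L^1(D))$.
\end{itemize}
\end{thm}

We use two facts from nonlinear semigroup theory \cite{CL}, \cite[Chapter 4]{Ba}.
Let $\mathscr B$ be an m-accretive operator in a Banach space $X$, let $y_0$ lie in the closure of its domain, and let $g\in L^1(0,T;X)$.
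\begin{itemize}
\item[(S1)] The solutions of $y^j+\tau\mathscr By^j\ni y^{j-1}+\int_{I_j}g\,\dd t$, $y^0=y_0$, viewed as step functions, converge uniformly to a function in $C([0,T];X)$, called the mild solution.
\item[(S2)] If $\mathscr B_n$ are m-accretive, $y_0$ lies in the closures of their domains, and their resolvents converge pointwise to those of $\mathscr B$, then the mild solutions converge uniformly.
\end{itemize}

\subsection{One implicit step}

\begin{lem}[Stationary comparison]\label{lem:stationary-comparison}
If $g_i\in\mathscr AH_i$ for $i=1,2$, then
\[
\int_{\{H_1>H_2\}}(g_1-g_2)\geq0.
\]
\end{lem}

\begin{proof}
Taking $v=(u_i-r)^+$ in \eqref{eq:stationary} gives $\int_{\{u_i\leq r\}}\ba(u_i,\nabla u_i)\cdot\nabla u_i\leq r\|g_i\|_1$.
By \eqref{eq:coercive}, hypothesis \eqref{eq:thin-hyp} holds on $D$ with $\zeta_i=\nabla u_i$.

Put $\psi:=q_\delta(u_1-u_2)$.
Both $u_1-\delta\psi/2$ and $u_2+\delta\psi/2$ belong to $\K$.
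Using them in the two inequalities, we get
\[
\int_Dq_\delta'(u_1-u_2)\bigl[\ba(u_1,\nabla u_1)-\ba(u_2,\nabla u_2)\bigr]\cdot\nabla(u_1-u_2)\leq\int_D(g_1-g_2)\psi.
\]
Let $\delta\downarrow0$ and apply Lemma \ref{lem:flux}.
\end{proof}

\begin{lem}[Stationary existence]\label{lem:stationary-existence}
For $\mu\geq0$ and $g\in L^\infty(D)$, there is $H$ with $g-\mu H\in\mathscr AH$.
If $\mu>0$, it can be chosen so that
\begin{equation}\label{eq:maximum}
H+b\leq k_0:=\max\Bigl\{\|b\|_\infty,\esssup_D(g/\mu+b)\Bigr\}.
\end{equation}
\end{lem}

\begin{proof}
For $N\geq1$, replace $\beta(r)$ by $\min\{\beta(r^+),N\}$ in $\ba$ and in the term $\mu\beta(u)$.
The new field is strictly monotone in $\zeta$, is bounded by $C(|\zeta|+|\nabla b|)^{p-1}$, and its product with $\zeta$ is at least $c|\zeta|^p-C|\nabla b|^p$.
The resulting Leray--Lions operator is bounded, pseudomonotone and coercive on $\V$.
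Its variational inequality on the closed convex set $\K$ therefore has a solution $u$ \cite[Chapter 2, Theorem 8.2]{Li}.

Define $h\geq0$ by $u=\int_0^h\min\{\rho,N\}^{m-1}\,\dd\rho$, and put $\bar h:=\min\{h,N\}=\min\{\beta(u),N\}$.
It suffices to bound $h$ independently of large $N$.
For $k>\|b\|_\infty$, set
\[
\psi_k:=(h+b-k)^+,\qquad h_*:=k-\|b\|_\infty>0.
\]
We may replace $h$ by $\max\{h,h_*\}$ in $\psi_k$, and the latter is a Lipschitz function of $u$.
Thus $\psi_k\in W^{1,p}(D)$ and $0\leq\psi_k\leq(h-h_*)^+\leq Cu$.
It follows that $\psi_k\in\V$ and that $u-\varepsilon\psi_k\in\K$ for small $\varepsilon>0$.
On $\{\psi_k>0\}$ we have $\nabla u+\bar h^{m-1}\nabla b=\bar h^{m-1}\nabla\psi_k$.
Hence
\begin{equation}\label{eq:level}
\kappa_0\int_D\bar h^\alpha|\nabla\psi_k|^p\leq\int_D(g-\mu\bar h)\psi_k.
\end{equation}

Suppose that $\mu>0$.
Take $N\geq k_0+\|b\|_\infty+1$ and $k_0<k<k_0+1$.
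On $\{\psi_k>0\}$ we have $\bar h\geq k-b>g/\mu$, so \eqref{eq:level} forces $\psi_k=0$.
Letting $k\downarrow k_0$ gives \eqref{eq:maximum}.

Suppose that $\mu=0$, and take $k\geq\|b\|_\infty+1$.
Then $\bar h\geq1$ on $E_k:=\{\psi_k>0\}$.
The Sobolev inequality in $W_0^{1,1}(D)$ and H\"older's inequality give
\[
y(k):=\int_D\psi_k\leq C|E_k|^{1/d+1/p'}\|\nabla\psi_k\|_p.
\]
Together with \eqref{eq:level}, this yields $y(k)\leq C|E_k|^{1+p'/d}$, with $C$ independent of $N$.
Since $y'(k)=-|E_k|$ a.e.\ and $|E_k|\leq|D|$, the function $y$ vanishes beyond a level independent of $N$.
\end{proof}

\begin{prop}[The implicit step]\label{prop:step}
For $\tau>0$ and $F\in L^\infty(D)$, the inclusion $H+\tau\mathscr AH\ni F$ has exactly one solution, and
\begin{equation}\label{eq:resolvent}
\|(H_1-H_2)^+\|_1\leq\|(F_1-F_2)^+\|_1.
\end{equation}
The closure of $\mathscr A$ is m-accretive in $L^1(D)$, and the domain of $\mathscr A$ is dense in the nonnegative cone.
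\end{prop}

\begin{proof}
Existence follows from Lemma \ref{lem:stationary-existence}.
Lemma \ref{lem:stationary-comparison} with $g_i=(F_i-H_i)/\tau$ gives \eqref{eq:resolvent}, and hence uniqueness and accretivity.
The range of $I+\tau\mathscr A$ is dense, so the closure is m-accretive.

Let $F=\beta(z)$ with $z\in\K\cap L^\infty(D)$, and let $H_\tau$ be the corresponding solution.
It is bounded uniformly in $\tau$ by \eqref{eq:maximum}.
Taking $v=z$ and using \eqref{eq:growth}, \eqref{eq:coercive} and Young's inequality, we find
\[
\int_D[\beta(u_\tau)-\beta(z)](u_\tau-z)\leq\tau\int_D\ba(u_\tau,\nabla u_\tau)\cdot\nabla(z-u_\tau)\leq C\tau.
\]
Thus $H_\tau\to F$ in $L^1(D)$ as $\tau\downarrow0$.
Such functions $F$ are dense in the nonnegative cone.
\end{proof}

\subsection{Passage to the limit and proof of existence}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
\textbf{Step 1. A given source.}
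Let $g\in L^\infty(D_T)$, and let $g^j$ be its time average on $I_j$.
Solve
\[
H^0=H_0,\qquad H^j+\tau\mathscr AH^j\ni H^{j-1}+\tau g^j.
\]
Denote the corresponding step functions by $H^\tau$, $u^\tau$ and $g^\tau$.
By (S1), $H^\tau$ converges uniformly in time in $L^1(D)$ to the mild solution $H$.
Iterating \eqref{eq:maximum} bounds $H^\tau$ uniformly and gives
\begin{equation}\label{eq:sup}
\|H(t)\|_\infty\leq\|H_0\|_\infty+2\|b\|_\infty+\int_0^t\|g(s)\|_\infty\,\dd s.
\end{equation}
Test step $j$ with zero and use
\begin{equation}\label{eq:discrete-energy}
B(u^j)-B(u^{j-1})\leq(H^j-H^{j-1})u^j.
\end{equation}
After summation, \eqref{eq:coercive} shows that $u^\tau$ is bounded in $L^p(0,T;\V)$.
Hence $u^\tau\rightharpoonup u$ in this space.

Let $v\in\mathcal C$, and let $v^j$ be its average on $I_j$.
Test step $j$ with $v(t)$, integrate over $I_j$, and sum.
By the monotonicity of $\ba$,
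\[
\sum_{j=1}^n\int_D(H^j-H^{j-1})(u^j-v^j)+\int_{D_T}\ba(u^\tau,\nabla v)\cdot\nabla(u^\tau-v)\leq\int_{D_T}g^\tau(u^\tau-v).
\]
We have $B(u^n)-H^nv^n\geq-J(v^n)$ by \eqref{eq:relative}.
Using \eqref{eq:discrete-energy} and summation by parts, we bound the sum from below by
\[
\int_0^{T-\tau}\!\int_DH^\tau(t)\frac{v(t+\tau)-v(t)}\tau+\int_D\bigl[H_0v^1-B(u_0)-J(v^n)\bigr].
\]
This expression converges to $\mathscr T(v)$.
Moreover, $\ba(u^\tau,\nabla v)\to\ba(u,\nabla v)$ in $L^{p'}(D_T)^d$ by \eqref{eq:growth} and dominated convergence.
Thus $H$ is a variational solution with source $g$.

\medskip\noindent\textbf{Step 2. A source depending on the thickness.}
Let $M(t)$ solve
\[
M'=\|f(\cdot,\cdot,0)\|_\infty+L_fM,\qquad M(0)=\|H_0\|_\infty+2\|b\|_\infty.
\]
Consider the closed set of $h\in C([0,T];L^1(D))$ with $0\leq h(t)\leq M(t)$.
Let $\Gamma h$ be the solution from Step 1 with $g=f(\cdot,\cdot,h)$.
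By \eqref{eq:sup}, $\Gamma$ maps this set into itself.
Theorem \ref{thm:comparison} gives
\[
\|\Gamma h_1(t)-\Gamma h_2(t)\|_1\leq L_f\int_0^t\|h_1(s)-h_2(s)\|_1\,\dd s.
\]
Hence an iterate of $\Gamma$ is a contraction, and the fixed point $H$ of $\Gamma$ proves (i).

\medskip\noindent\textbf{Step 3. The scheme.}
Proposition \ref{prop:step} gives unique solvability.
Let $H^j$ be as in Step 1 with $g=f(\cdot,\cdot,H)$, and put
\[
e_j:=\|\widetilde H^j-H^j\|_1,\qquad\varepsilon_\tau:=\max_j\sup_{t\in I_j}\|H^{j-1}-H(t)\|_1.
\]
Then $\varepsilon_\tau\to0$, and \eqref{eq:resolvent} gives $e_j\leq(1+L_f\tau)e_{j-1}+L_f\tau\varepsilon_\tau$.
Since $e_0=0$, we obtain $e_j\leq\mathrm e^{L_fT}\varepsilon_\tau$, which proves (ii).

\medskip\noindent\textbf{Step 4. Dependence on the bed.}
Let $\ba_n$ and $\mathscr A_n$ correspond to $b_n$.
Fix $\tau>0$ and $F\in L^\infty(D)$, and let $\beta(u_n)=(I+\tau\mathscr A_n)^{-1}F$.
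By \eqref{eq:maximum} and the test function zero, $u_n$ is bounded in $L^\infty(D)\cap\V$.
Along a subsequence, it converges a.e.\ and weakly in $\V$ to some $w\in\K\cap L^\infty(D)$.
For $v\in\K$, monotonicity gives
\[
\tau\int_D\ba_n(u_n,\nabla v)\cdot\nabla(v-u_n)+\int_D[\beta(u_n)-F](v-u_n)\geq0.
\]
We may pass to the limit, because $\ba_n(u_n,\nabla v)\to\ba(w,\nabla v)$ in $L^{p'}(D)^d$.
Replace $v$ by $w+\varepsilon(v-w)$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$.
This shows that $\beta(w)=(I+\tau\mathscr A)^{-1}F$.
Thus the resolvents converge on $L^\infty(D)$, and by \eqref{eq:resolvent} their extensions converge on $L^1(D)$.

By (S2), the solutions $\widehat H_n$ over $b_n$ with the given source $f(\cdot,\cdot,H)$ converge to $H$ in $C([0,T];L^1(D))$.
If $H_n$ is the solution over $b_n$ with source $f$, then Theorem \ref{thm:comparison} gives
\[
\|H_n(t)-\widehat H_n(t)\|_1\leq L_f\int_0^t\|H_n(s)-H(s)\|_1\,\dd s.
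\]
Gr\"onwall's inequality proves (iii).
\end{proof}

\section{Steady states}\label{sec:steady}

A steady state for a source $a\in L^\infty(D)$ is a function $H$ with $a\in\mathscr AH$.
One exists by Lemma \ref{lem:stationary-existence}, and it is a time-independent variational solution by Remark \ref{rem:usual}.
For such a source, the mild solution is defined for all $t\geq0$, and it is the variational solution on every interval $(0,T)$.

\subsection{Generic uniqueness and attraction}

\begin{thm}[Generic uniqueness]\label{thm:steady}
For every $a\in L^\infty(D)$, there is an at most countable set $\mathcal N\subset\mathbb R$ with the following property.
If $c\notin\mathcal N$, the source $a+c$ has exactly one steady state $H_c$.
Moreover, for every $0\leq H_0\in L^\infty(D)$, the solution with this source satisfies $\|H(t)-H_c\|_1\to0$ as $t\to\infty$.
\end{thm}

\begin{proof}
Lemma \ref{lem:stationary-comparison} gives the strict comparison principle
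\begin{equation}\label{eq:strict}
g_i\in\mathscr AH_i,\quad g_1<g_2\ \text{a.e.}\qquad\Longrightarrow\qquad H_1\leq H_2\ \text{a.e.}
\end{equation}
For each $c$, choose a steady state $H_c$ for $a+c$.
By \eqref{eq:strict}, the volume $\mathcal V(c):=\int_DH_c$ is nondecreasing.
Let $\mathcal N$ be its set of discontinuities, and fix $c\notin\mathcal N$.
Every steady state for $a+c$ lies between $H_{c-\varepsilon}$ and $H_{c+\varepsilon}$.
Its $L^1$ distance from $H_c$ is therefore at most $\mathcal V(c+\varepsilon)-\mathcal V(c-\varepsilon)$, which tends to zero with $\varepsilon$.

For the convergence, Proposition \ref{prop:step} and Theorem \ref{thm:comparison} allow us to assume that $g_0\in\mathscr AH_0$ for some $g_0$.
Choose $c^*>c+1$ with $a+c^*>g_0$.
By \eqref{eq:strict}, $H_0\leq H_{c^*}$, and so $H(t)\leq H_{c^*}$ for all $t$ by Theorem \ref{thm:comparison}.
Put $M:=\|H_{c^*}\|_\infty+1$ and take $0<\varepsilon<1$.
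If $f_1-f_2=-\varepsilon$, then \eqref{eq:source-order} holds with $\omega=0$ and $L=-\varepsilon/M$.
Consequently,
\[
\|(H(t)-H_{c+\varepsilon})^+\|_1+\|(H_{c-\varepsilon}-H(t))^+\|_1\leq2M|D|\,\mathrm e^{-\varepsilon t/M}.
\]
It follows that
\[
\limsup_{t\to\infty}\|H(t)-H_c\|_1\leq\mathcal V(c+\varepsilon)-\mathcal V(c-\varepsilon).
\]
Let $\varepsilon\downarrow0$.
\end{proof}

\subsection{A continuum of flowing steady states}

If the source vanishes throughout a depression of the bed, a layer at rest may fill it to any sufficiently low level.
The next example shows that nonuniqueness persists when the source is nonzero almost everywhere.

\begin{prop}[Nonuniqueness of steady states]\label{prop:continuum}
Let $D=\{|x|<2\}\subset\mathbb R^d$, $\kappa=1$ and $b(x)=|x|^2$.
There is a nonzero polynomial $a$ that admits a continuum of steady states, all supported in $\{|x|\leq1\}$ and with the same nonzero flux.
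\end{prop}

\begin{proof}
Choose an odd integer $j\geq p-1$ and an even integer $k\geq\alpha$.
Put
\[
Q(r):=2^{-\alpha}r^j(1-r^2)^k,\qquad\mathbf Q(x):=Q(|x|)\frac x{|x|},\qquad a:=-\dv\mathbf Q.
\]
Then $\mathbf Q$ and $a$ are polynomial.
For $r>1$, both $Q$ and $Q'$ are positive, so $a<0$ on $\{|x|>1\}$.

For $h_0\in(0,1/2]$, solve
\[
h'=Q(r)^{1/(p-1)}h^{1-m}-2r,\qquad h(0)=h_0.
\]
The right-hand side is locally Lipschitz in $h>0$.
The function $\bar h:=(1-r^2)/2$ satisfies $Q\leq r^{p-1}\bar h^\alpha$ on $[0,1]$, and hence
\[
Q^{1/(p-1)}\bar h^{1-m}-2r\leq-r=\bar h'\qquad\text{on }[0,1).
\]
Thus $h\leq\bar h$.
On compact subintervals of $(0,1)$, the derivative $h'$ is positive whenever $h$ is small enough.
Therefore $h$ is defined and positive on $[0,1)$, and $h(r)\to0$ as $r\uparrow1$.

Set $H(x):=h(|x|)$ for $|x|<1$ and $H(x):=0$ otherwise.
The radial derivative of $u=H^m/m$ is $Q^{1/(p-1)}-2rh^{m-1}$ for $r<1$.
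Hence $u$ is Lipschitz with compact support in $D$, and $\ba(u,\nabla u)=\mathbf Q\one_{\{|x|<1\}}$.
Since $\mathbf Q$ vanishes on the unit sphere,
\[
-\dv\ba(u,\nabla u)=a+\nu,\qquad\nu:=-a\one_{\{|x|>1\}}\geq0,\qquad u\nu=0.
\]
This gives \eqref{eq:stationary} with $g=a$.
Different values of $h_0$ give different steady states.
\end{proof}

\appendix

\section{A vector inequality}

\begin{lem}[Monotonicity with a shift]\label{lem:vector}
Inequality \eqref{eq:vector} holds with a constant depending only on $p$.
\end{lem}

\begin{proof}
We may assume that $X\neq Y$.
Put $W:=(|X|+|Y|)^{p-2}$.
The standard estimates for the $p$-Laplace field give $c_1,c_2>0$, depending only on $p$, such that
\[
\bigl(A(X)-A(Y)\bigr)\cdot(X-Y)\geq c_1W|X-Y|^2,\qquad|A(X)-A(Y)|\leq c_2W|X-Y|.
\]
If $c_1|X-Y|\geq c_2|Z|$, the left-hand side of \eqref{eq:vector} is nonnegative.
Otherwise $|X-Y|\leq C|Z|$, and the left-hand side is at least $-c_2W|X-Y||Z|$.
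For $p\geq2$, we have $W|X-Y|\leq C(|X|+|Z|)^{p-2}|Z|$.
For $p<2$, we have $W|X-Y|\leq|X-Y|^{p-1}\leq C|Z|^{p-1}$.
In both cases \eqref{eq:vector} follows.
\end{proof}

\end{document}
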